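\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ED}{\mathcal{ED}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Subgroups of the circle characterized by ideals]{Short proofs for subgroups of the circle characterized by ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filip\'ow, Kwela, Leonetti and Tryba proved that, if the range of an integer sequence $\bm a$ contains arbitrarily long intervals, then each subgroup $H$ of the circle has the form
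$$
H=\Big\{x\in\T:\J\text{-}\lim_{n\to\infty}a_nx=0\Big\}
$$
for a canonical ideal $\J=\J_{H,\bm a}$. We prove this by computing the mean of one trigonometric polynomial. The argument needs only the binomial theorem and the sum of a geometric progression. It uses no approximation theorem, duality or compactness.

We also give short proofs of their two theorems involving the Kat\v{e}tov order, by choosing binary digits greedily.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work in the circle group $\T:=\mathbb R/\Z$. For $t\in\T$, the distance from $t$ to $0$ is $\|t\|$, and $e(t):=e^{2\pi it}$. The subgroup generated by $h_1,\ldots,h_k$ is $\langle h_1,\ldots,h_k\rangle$.

An \emph{ideal} on a countably infinite set $X$ is a family $\I$ of subsets of $X$ which is closed under subsets and finite unions, contains the finite sets, and omits $X$. Sets outside $\I$ are called \emph{positive}, and they form the family $\I^+$. An ideal $\I$ on $\omega=\{0,1,\ldots\}$ and a sequence $\bm a\in\Z^\omega$ determine the subgroup
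$$
\HH_{\bm a}(\I):=\big\{x\in\T:\{n\in\omega:\|a_nx\|\ge\varepsilon\}\in\I\text{ for all }\varepsilon>0\big\}.
$$

\begin{definition}
The subgroups $\HH_{\bm a}(\I)$, with $\bm a\in\Z^\omega$, are called \emph{$\I$-characterized}. If $\I$ consists of the finite sets, they are called \emph{characterized}.
\end{definition}

Bir\'o, Deshouillers and S\'os \cite{BDS} showed that countable subgroups of $\T$ are characterized. Winkler \cite{W} described arbitrary subgroups by filters on the positive integers. We quote his theorem from Beiglb\"ock \cite[Section 2]{B}, who deduces it from \cite{BDS}. Beiglb\"ock, Steineder and Winkler \cite[Theorem 2.1]{BSW} treated all infinite compact abelian groups, by extending characters and using the density of a group in its Bohr compactification.

Filip\'ow, Kwela, Leonetti and Tryba \cite[Theorem 2.11]{FKLT} then showed that any sequence whose range contains arbitrarily long intervals represents all subgroups of $\T$, with an explicit ideal; see \cite{L} for subsequent work. This representation theorem is our main subject. Their proof constructs a homomorphism separating a point from a finitely generated subgroup. It approximates that homomorphism by Kronecker's theorem for dependent frequencies, and shows by compactness that the approximating integers have bounded gaps. Dirichlet's theorem is used to check that the ideal is proper.

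We replace these steps by one average, taken directly over the given intervals. Averaging a high power of a trigonometric polynomial is Bohr's method for Kronecker's theorem \cite{Bohr}, \cite[\S23.9]{HW}, and products of positive kernels were used by Bohr and Jessen \cite{BJ}. We claim no novelty for that device. It is especially effective here for two reasons. The mean of a character over a long interval is insensitive to the position of the interval. Also, our kernel has nonnegative coefficients, so relations among the frequencies can only increase its mean and never have to be examined.

The note contains proofs of the following results of \cite{FKLT}, each in its full generality:
\begin{enumerate}
\item[(a)] the representation theorem (Theorem \ref{thm:main});
\item[(b)] the criterion for $\HH_{\bm a}(\I)=\T$ (Theorem \ref{thm:full});
\item[(c)] the non-inclusion theorem for powers of two (Theorem \ref{thm:powers}).
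\end{enumerate}
The proof of (a) is independent of the other two, and none of the three relies on a cited result. Section \ref{sec:main} gives the statements, Section \ref{sec:aux} the lemmas, and Section \ref{sec:proofs} the deductions.

\section{Main results}\label{sec:main}

\subsection{Representing an arbitrary subgroup}

Call $A\subseteq\Z$ \emph{thick} if it contains intervals of every finite length. Removing finitely many points leaves such a set thick. A sequence $\bm a\in\Z^\omega$ is thick if its range $\ran(\bm a)$ is. For $x\in\T$ and $\varepsilon>0$ put
$$
N_{\bm a}(x,\varepsilon):=\{n\in\ran(\bm a):\|nx\|\ge\varepsilon\}.
$$

\begin{definition}[{\cite[Definition 2.8]{FKLT}}]
Let $\bm a$ be thick and let $H$ be a subgroup of $\T$. A subset of $\ran(\bm a)$ belongs to $\I_{H,\bm a}$ if it lies in a set
\begin{equation}\label{eq:cover}
F\cup N_{\bm a}(h_1,\varepsilon)\cup\cdots\cup N_{\bm a}(h_k,\varepsilon)
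\end{equation}
with $F$ finite, $h_1,\ldots,h_k\in H$ and $0<\varepsilon<1/2$. A set $S\subseteq\omega$ belongs to $\J_{H,\bm a}$ if $\{a_n:n\in S\}\in\I_{H,\bm a}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.11]{FKLT}}]\label{thm:main}
For every thick $\bm a\in\Z^\omega$ and every subgroup $H$ of $\T$, the family $\J_{H,\bm a}$ is an ideal and
$$
\HH_{\bm a}(\J_{H,\bm a})=H.
$$
\end{theorem}

The proof also applies to some sequences which are not thick; see Remark \ref{rmk:hartman}.

\subsection{Sequences which characterize the whole circle}

Let $\J$ be an ideal on $Y$, let $\I$ be an ideal on $\omega$, and let $S\in\I^+$. We write $\J\le_{\mathrm K}\I\restriction S$ if some $f:S\to Y$ satisfies $f^{-1}[E]\in\I$ for all $E\in\J$. The ideal $\ED$ consists of the sets $D\subseteq\omega^2$ for which there are $k,r\in\omega$ with $|\{n:(j,n)\in D\}|\le r$ for all $j>k$. The remaining results concern ideals $\I$ such that
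\begin{equation}\label{eq:ED}
\ED\not\le_{\mathrm K}\I\restriction S\quad\text{for all }S\in\I^+.
\end{equation}
Put $\supp(\bm a):=\{n\in\omega:a_n\ne0\}$.

\begin{theorem}[{\cite[Theorem 2.22]{FKLT}}]\label{thm:full}
If $\I$ satisfies \eqref{eq:ED} and $\bm a\in\Z^\omega$, then $\HH_{\bm a}(\I)=\T$ exactly when $\supp(\bm a)\in\I$.
\end{theorem}

\subsection{The powers of two}

Let $\bm b:=(2^n:n\in\omega)$. An ideal $\J$ on $\omega$ is \emph{translation invariant} if $E-\ell:=\{n\in\omega:n+\ell\in E\}$ is in $\J$ whenever $E\in\J$ and $\ell\in\omega$.

\begin{theorem}[{\cite[Theorem 2.25 and Remark 4.1]{FKLT}}]\label{thm:powers}
Let $\I$ satisfy \eqref{eq:ED}, and let $\J$ be a translation invariant ideal with $\J\not\le_{\mathrm K}\I\restriction S$ for all $S\in\I^+$. Then $\T$ is the only $\I$-characterized subgroup containing $\HH_{\bm b}(\J)$, and $\HH_{\bm b}(\J)$ is not $\I$-characterized.
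\end{theorem}

In \cite{FKLT}, Theorems \ref{thm:full} and \ref{thm:powers} have separate proofs. Each passes through repeated selections to a very sparse subsequence, so that the tail of a construction can be controlled. We keep their use of $2$-adic valuations from the second proof, but choose the binary digits in the order of decreasing valuation. No tail estimate is then needed, and both theorems follow from Lemma \ref{lem:escape}.

\section{Auxiliary results}\label{sec:aux}

The first lemma is the only one needed for Theorem \ref{thm:main}. Its statement is that of \cite[Theorem 3.6]{FKLT}.

\begin{lemma}\label{lem:average}
Let $A\subseteq\Z$ be thick, let $h_1,\ldots,h_k,x\in\T$ with $x\notin G:=\langle h_1,\ldots,h_k\rangle$, and let $0<\varepsilon<1/2$. Then some $n\in A$ satisfies $\|nh_i\|<\varepsilon$ for all $i$ and $\|nx\|>1/4$.
\end{lemma}

\begin{proof}
For each $N\ge1$ take an interval $I_N\subseteq A$ with $N$ elements. If $y\in\T\setminus\{0\}$, then $|\sum_{n\in I_N}e(ny)|\le2/|1-e(y)|$. So every finite sum $f(n)=\sum_{y\in\T}\gamma_ye(ny)$ has the mean
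$$
M(f):=\lim_{N\to\infty}\frac1N\sum_{n\in I_N}f(n)=\gamma_0.
$$
Since $0<\cos\pi\varepsilon<1$, we can fix $m\ge1$ with $(2m+1)^{-k}>4\cos^{2m}(\pi\varepsilon)$. Put
$$
c(n):=\cos(2\pi nx),\qquad
P(n):=\prod_{i=1}^k\cos^{2m}(\pi nh_i)=\prod_{i=1}^k\ \sum_{j=-m}^m4^{-m}\binom{2m}{m+j}e(njh_i).
$$
The frequencies of $Pc$ lie in $G\pm x$, which misses $0$, so $M(Pc)=0$. The coefficients of $P$ and of $c^2=\frac12+\frac14e(2nx)+\frac14e(-2nx)$ are nonnegative. Keeping only the term $j=0$ in each factor of $P$ and the term $\frac12$ in $c^2$, we obtain
$$
M\big(P(c^2-c)\big)=M(Pc^2)\ge\frac12\left(4^{-m}\binom{2m}{m}\right)^{k}\ge\frac1{2(2m+1)^k}>2\cos^{2m}(\pi\varepsilon).
$$
Hence some $n\in A$ satisfies
$$
P(n)\big(c(n)^2-c(n)\big)>2\cos^{2m}(\pi\varepsilon).
$$
The left side is positive, which forces $c(n)<0$, that is, $\|nx\|>1/4$. Since $c(n)^2-c(n)\le2$, we also have $P(n)>\cos^{2m}(\pi\varepsilon)$. The factors of $P(n)$ lie in $[0,1]$, so each exceeds $\cos^{2m}(\pi\varepsilon)$. Thus $\|nh_i\|<\varepsilon$ for all $i$.
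\end{proof}

We turn to the lemmas for Theorems \ref{thm:full} and \ref{thm:powers}. Let $v(c)$ be the exponent of $2$ in a nonzero integer $c$. For $E\subseteq\omega$, the set
$$
K_E:=\Big\{\sum_{j\in D}2^{-j-1}:D\subseteq E\Big\}\subseteq\T
$$
is a continuous image of $\{0,1\}^E$, and so is compact. Treating integers in order of decreasing valuation, as we do next, is a known technique for the lonely runner problem; compare the Prime Filtering Lemma of Barajas and Serra \cite{BS}.

\begin{lemma}\label{lem:digits}
Let $C$ be a set of nonzero integers whose valuations are distinct and lie in $E$. Then some $x\in K_E$ satisfies $\|cx\|\ge1/4$ for all $c\in C$.
\end{lemma}

\begin{proof}
Each condition on $x$ is closed, so by compactness we may assume that $C$ is finite. Start with $x=0$ and run through $C$ in order of decreasing valuation. On reaching $c$, add $2^{-v(c)-1}$ to $x$ if $\|cx\|<1/4$, and otherwise do nothing. The addition moves $cx$ by $1/2$, so afterwards $\|cx\|\ge1/4$. It leaves $c'x$ unchanged for every earlier $c'$, because $2^{v(c)+1}$ divides $c'$. Each digit is used at most once, so the final $x$ is in $K_E$.
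\end{proof}

\begin{lemma}\label{lem:escape}
Let $\I$ satisfy \eqref{eq:ED}, and let $\bm a\in\Z^\omega$ and $E\subseteq\omega$. If the set $S:=\{n\in\supp(\bm a):v(a_n)\in E\}$ is positive, then $K_E\not\subseteq\HH_{\bm a}(\I)$.
\end{lemma}

\begin{proof}
Put $S_j:=\{n\in S:v(a_n)=j\}$. If some $S_j$ is positive, take $x:=2^{-j-1}\in K_E$. Then $\|a_nx\|=1/2$ on $S_j$, so $x\notin\HH_{\bm a}(\I)$.

Assume that every $S_j$ is in $\I$. By \eqref{eq:ED}, the map $n\mapsto(v(a_n),n)$ from $S$ to $\omega^2$ pulls back some member of $\ED$ to a positive set. For suitable $k$ and $r$, this set is covered by $S_0,\ldots,S_k$ and $r$ subsets of $S$ which meet each $S_j$ at most once. One of these $r$ sets, say $B$, is positive. Lemma \ref{lem:digits} gives $x\in K_E$ with $\|a_nx\|\ge1/4$ for all $n\in B$, and again $x\notin\HH_{\bm a}(\I)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

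\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a set $U$ of the form \eqref{eq:cover}. Lemma \ref{lem:average}, applied to the thick set $\ran(\bm a)\setminus F$, shows that
\begin{equation}\label{eq:notcovered}
N_{\bm a}(x,1/4)\not\subseteq U\quad\text{for every }x\notin\langle h_1,\ldots,h_k\rangle.
\end{equation}
Such points $x$ exist because $\T$ is uncountable, so $U$ does not cover $\ran(\bm a)$. Hence $\omega\notin\J_{H,\bm a}$. The other properties of an ideal are immediate.

By definition, $x\in\HH_{\bm a}(\J_{H,\bm a})$ means that $N_{\bm a}(x,\varepsilon)\in\I_{H,\bm a}$ for all $\varepsilon>0$. This holds if $x\in H$. If $x\notin H$, it fails for $\varepsilon=1/4$ by \eqref{eq:notcovered}.
\end{proof}

\begin{remark}\label{rmk:hartman}
We used only that $\ran(\bm a)$ has finite subsets $I_N$, with $|I_N|\to\infty$, over which the averages of $e(ny)$ tend to $0$ for every $y\in\T\setminus\{0\}$. This property also survives the removal of a finite set. Hence the same proof gives Theorem \ref{thm:main} for every sequence whose range has it.
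\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:full}]
If $\supp(\bm a)\in\I$, every point of $\T$ is in $\HH_{\bm a}(\I)$. Otherwise, apply Lemma \ref{lem:escape} with $E=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Let $\HH_{\bm a}(\I)\neq\T$, so that $\supp(\bm a)\in\I^+$. Since $\J\not\le_{\mathrm K}\I\restriction\supp(\bm a)$, the map $n\mapsto v(a_n)$ pulls back some $E\in\J$ to a set in $\I^+$. By Lemma \ref{lem:escape}, there is $x\in K_E\setminus\HH_{\bm a}(\I)$.

Fix $i\ge1$. If none of $n,\ldots,n+i-1$ is in $E$, then
$$
\|2^nx\|\le\sum_{j\ge n+i}2^{n-j-1}=2^{-i}.
$$
Therefore $\{n:\|2^nx\|>2^{-i}\}\subseteq\bigcup_{\ell<i}(E-\ell)\in\J$, and so $x\in\HH_{\bm b}(\J)$. This shows that $\HH_{\bm b}(\J)\not\subseteq\HH_{\bm a}(\I)$.

Finally, $\HH_{\bm b}(\J)\ne\T$, because $\|2^n/3\|=1/3$ for all $n$. So $\HH_{\bm b}(\J)$ is not $\I$-characterized.
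\end{proof}

\end{document}
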